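\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\x}{\mathbf x}

\title{Elliptic multiline queues and Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corteel, Mandelshtam and Williams expressed the Macdonald polynomial $P_\lambda(\x;q,t)$ as a weighted sum over multiline queues. We give the same queues a weight which is a product of theta functions, depending on a nome $p$ and on one free parameter $u_i$ for each site. We prove that for every partition $\lambda$ the sum is independent of the $u_i$ and equals the elliptic Macdonald polynomial $P_\lambda(\x;q,t,p)$. The original formula is a term-by-term limit of the case $p=0$. The specialization $u_i=t^{1-i}$ gives two further multiline queue formulas, one for the Schur expansion of the ordinary Macdonald polynomials and one for the joint eigenfunctions of the discrete elliptic Ruijsenaars operators. Our proof interprets sums over queues as traces on modules for the affine Hecke algebra.
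\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

Multiline queues were invented by Ferrari and Martin \cite{FM} to describe the stationary distribution of the multispecies totally asymmetric exclusion process on a ring, and Martin \cite{Mar} extended them to an arbitrary asymmetry $t$. Corteel, Mandelshtam and Williams \cite{CMW} added parameters $q$ and $\x=(x_1,\dots,x_n)$, and proved that the resulting generating function is the Macdonald polynomial $P_\lambda(\x;q,t)$. Later work includes a vertex model for nonsymmetric Macdonald polynomials \cite{BW}, several compact tableau formulas \cite{CHMMW,Man,JL,St}, and the extension by Ben Dali and Williams \cite{BDW} to interpolation Macdonald polynomials. In all of these formulas the weights are rational in $q$ and $t$.

Meanwhile, Macdonald polynomials have been deformed by a third parameter, an elliptic nome $p$, in two ways. Replacing each factor $1-z$ by a theta function in Macdonald's branching rule gives the \emph{elliptic Macdonald polynomials} $P_\lambda(\x;q,t,p)$ of Fukuda--Ohkubo--Shiraishi \cite{FOS} and Awata--Kanno--Mironov--Morozov \cite{AKMM}. Doing so in the Pieri rule gives polynomials $R_\lambda(\x;q,t,p)$, studied by Mironov--Morozov--Zenkevich \cite{MMZ} and van Diejen--G\"orbe \cite{vDG}, which diagonalize the elliptic Ruijsenaars operators acting on the index $\lambda$. To our knowledge, no formula of multiline queue or Haglund--Haiman--Loehr type was known for either family.

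In this article we lift the main theorem of \cite{CMW} to the elliptic level. We keep the queues and change only their weights, which now depend on $p$ and on \emph{site parameters} $u_1,\dots,u_n$. We prove the following.
\begin{enumerate}
\item For arbitrary site parameters, the sum over all multiline queues is $P_\lambda(\x;q,t,p)$.
\item For $u_i=t^{1-i}$ and $p=0$, the queues which satisfy a lattice condition give the Schur expansion of $P_\lambda(\x;q,t)$.
\item For $u_i=t^{1-i}$ and arbitrary $p$, the same queues give $R_\lambda(\x;q,t,p)$.
\end{enumerate}

\subsection{Elliptic Macdonald polynomials}

We use the notation of \cite{Mac} for partitions and symmetric functions. In particular $\le$ is the dominance order and $\langle\cdot,\cdot\rangle$ is the Hall inner product, so that $\langle F,h_\nu\rangle$ is the coefficient of $\x^\nu$ in $F$. For $|p|<1$ put
\[
\theta(z)=\prod_{k\ge0}(1-p^kz)(1-p^{k+1}/z),\qquad f(z,a)=\frac{\theta(az)}{\theta(z)}.
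\]
At $p=0$ we have $\theta(z)=1-z$. For $p\neq0$ the zeros of $\theta$ are simple and form the set $p^{\Z}$, and $\theta(pz)=\theta(1/z)=-z^{-1}\theta(z)$. Hence
\begin{equation}\label{eq:f}
f(pz,a)=a^{-1}f(z,a),\qquad f(z,1/a)=a^{-1}f(1/z,a).
\end{equation}
Our results are identities of meromorphic functions. In proving them we may, and do, assume that $p,q,t$ are nonzero and multiplicatively independent.

For a vertical strip $\lambda/\kappa$, let
\[
\psi'_{\lambda/\kappa}(q,t)=\prod_{\substack{i<j\\ \lambda_i=\kappa_i,\ \lambda_j=\kappa_j+1}}
\frac{\theta(q^{\kappa_i-\kappa_j}t^{j-i-1})\,\theta(q^{\lambda_i-\lambda_j}t^{j-i+1})}
{\theta(q^{\kappa_i-\kappa_j}t^{j-i})\,\theta(q^{\lambda_i-\lambda_j}t^{j-i})}.
\]
For a horizontal strip, let $\psi_{\lambda/\kappa}(q,t)=\psi'_{\lambda'/\kappa'}(t,q)$.

\begin{definition}\label{def:P}
The \emph{elliptic Macdonald polynomial} is
\[
P_\lambda=P_\lambda(\x;q,t,p)=\sum\ \prod_{i=1}^n\psi_{\lambda^i/\lambda^{i-1}}(q,t)\,x_i^{|\lambda^i/\lambda^{i-1}|},
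\]
summed over chains $\emptyset=\lambda^0\subset\dots\subset\lambda^n=\lambda$ of horizontal strips. The \emph{Ruijsenaars eigenpolynomials} $R_\lambda$ are determined by $R_\emptyset=1$ and $e_rR_\kappa=\sum_\lambda\psi'_{\lambda/\kappa}(q,t)R_\lambda$, summed over vertical $r$-strips $\lambda/\kappa$; see \cite[Section 3]{vDG}.
\end{definition}

Both families are symmetric and stable in $n$, so we also regard them as symmetric functions. At $p=0$ both equal $P_\lambda(\x;q,t)$ \cite[VI.6--7]{Mac}. We write a hat for the exchange of $q$ and $t$. Iterating the Pieri rule gives the unitriangular system
\begin{equation}\label{eq:R}
e_\nu=\sum_\lambda\langle\hat P_{\lambda'},h_\nu\rangle\,R_\lambda,
\end{equation}
which is all that we need to know about $R_\lambda$.

\subsection{Multiline queues}

Fix a nonempty partition $\lambda$, and put $N=|\lambda|$ and $L=\lambda_1$. The objects in the next definition are those of \cite{CMW}.

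\begin{definition}
A \emph{ball system} of shape $\lambda$ is an $L\times n$ array, with rows numbered from the bottom, in which $\lambda'_r$ positions of row $r$ hold a ball. Its \emph{content} $\nu$ records the number $\nu_i$ of balls in column $i$. A \emph{linking} consists of an injective map $b\mapsto b'$ from the balls of row $r$ to those of row $r-1$, for each $r\ge2$. It divides the balls into strands, and the \emph{label} $\ell(b)$ is the number of balls in the strand of $b$.

A \emph{multiline queue} is a ball system with a linking such that, whenever a ball $b$ is immediately above a ball $c$, either $c=b'$ or $\ell(c)>\ell(b)$. In the first case $b$ is \emph{trivially paired}. The \emph{type} $\mu$ of the queue lists the labels in row $1$, with $0$ for an empty position.
\end{definition}

Order each row by decreasing label. Within a label, put the trivially paired balls first, and then the others from right to left. For $b$ in row $r\ge2$, let $\Phi(b)$ be the set of balls in row $r-1$ which are not partners of balls preceding $b$. These are the \emph{free} balls, and they include $b'$.

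\begin{definition}\label{def:wt}
The \emph{height} of a ball is the number of balls below it in its column. A ball $b$ of height $h$ in column $i$ has \emph{value} $z_b=u_it^h$. For $b$ in row $r\ge2$, put $d=\ell(b)-r+1$, $F=|\Phi(b)|$, and
\begin{equation}\label{eq:w}
w(b)=\frac{\theta(t)}{\theta(q^dt^F)}\,f\Big(\frac{z_b}{z_{b'}},q^dt^{F-1}\Big)
\prod_{c\in\Phi(b)\setminus\{b'\}}f\Big(\frac{z_b}{z_c},t^{-1}\Big)\,f\Big(\frac{z_{b'}}{z_c},t\Big).
\end{equation}
If $b$ is trivially paired, then $z_b=tz_{b'}$ and $w(b)=1$. The \emph{weight} $\wt_u(Q)$ of a multiline queue $Q$ is the product of $w(b)$ over its nontrivially paired balls.
\end{definition}

\begin{definition}\label{def:lattice}
A ball system is \emph{lattice} if, for every $r$, the number of balls in rows $1,\dots,r$ of column $i$ weakly decreases with $i$. A \emph{domino} is a pair of balls of equal height in the same row and in adjacent columns. In a multiline queue, a domino is \emph{inverted} if its right ball has a larger label than its left ball. A \emph{lattice queue} is a multiline queue on a lattice ball system with no inverted domino. For such a queue, $\wt(Q)$ is the value of $\wt_u(Q)$ at $u_i=t^{1-i}$.
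\end{definition}

A lattice queue has type $\lambda$, and its content is a partition. We show in Section~\ref{sec:lattice} that no denominator in $\wt(Q)$ vanishes.

\subsection{The main results}

In the following sums, $Q$ has shape $\lambda$ and $n$ columns, and $\mu$ and $\nu$ denote its type and content.

\begin{theorem}\label{thm:main}
For every partition $\lambda$, identically in $u_1,\dots,u_n$,
\begin{equation}\label{eq:main}
P_\lambda(\x;q,t,p)=\sum_{Q}\wt_u(Q)\prod_{i=1}^n\frac{\theta(q^{\mu_i}u_i)}{\theta(q^{\nu_i}u_i)}\,x_i^{\nu_i},
\end{equation}
where $Q$ runs over all multiline queues.
\end{theorem}

\begin{remark}\label{rem:limit}
Theorem~\ref{thm:main} contains the main theorem of \cite{CMW}, term by term. Put $p=0$ and $u_i=\varepsilon^{n+1-i}$, and let $\varepsilon\to0$. The ratios of theta functions displayed in \eqref{eq:main} tend to $1$. Also $f(z,a)$ tends to $1$ as $z\to0$ and to $a$ as $z\to\infty$. Let $b$ be nontrivially paired, and let $i,i',j$ be the columns of $b,b',c$ in \eqref{eq:w}. Distributing $t^{F-1}$ among the balls $c$, we find that each contributes $t$ to the power $\mathbf 1_{i>i'}-\mathbf 1_{i>j}+\mathbf 1_{i'>j}$. This exponent is $1$ if $j$ is skipped when moving cyclically to the right from $i$ to $i'$, and $0$ otherwise. So
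\[
w(b)\longrightarrow\frac{(1-t)\,t^{\#\mathrm{skipped}}}{1-q^dt^F}\,q^{d\,\mathbf 1_{i>i'}},
\]
which is the weight used in \cite{CMW}.
\end{remark}

\begin{example}
For $\lambda=(2)$, the coefficient of $x_1x_2$ in \eqref{eq:main} gives
\[
\frac{\theta(t)\theta(q^2)}{\theta(qt)\theta(q)}
=\frac{\theta(t)}{\theta(qt)}\left(\frac{\theta(qu_1/u_2)}{\theta(u_1/u_2)}\,\frac{\theta(u_1)\theta(q^2u_2)}{\theta(qu_1)\theta(qu_2)}
+\frac{\theta(qu_2/u_1)}{\theta(u_2/u_1)}\,\frac{\theta(q^2u_1)\theta(u_2)}{\theta(qu_1)\theta(qu_2)}\right).
\]
\end{example}

For the next result, let $\theta(aT_{q,x_i})$ multiply $\x^\nu$ by $\theta(aq^{\nu_i})$, and put
\[
\mathcal O(v)=\prod_{i<j}(x_i-x_j)^{-1}\,\det\big[x_i^{n-j}\,\theta(vt^{1-j}T_{q,x_i})\big]_{i,j=1}^n .
\]
At $p=0$ this is the generating function of the Macdonald operators. For general $p$ it is the Koroteev--Shakirov operator \cite{KS} with trigonometric dependence on $\x$, in the form found by Grekov and Zotov \cite{GZ}.

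\begin{theorem}\label{thm:schur}
For every partition $\lambda$,
\[
\mathcal O(v)P_\lambda(\x;q,t,p)=\prod_{i=1}^n\theta(vq^{\lambda_i}t^{1-i})\sum_{Q\ \mathrm{lattice}}\wt(Q)\,s_\nu(\x).
\]
In particular, the ordinary Macdonald polynomial has the Schur expansion
\begin{equation}\label{eq:schur}
P_\lambda(\x;q,t)=\sum_{Q\ \mathrm{lattice}}\wt(Q)\big|_{p=0}\;s_\nu(\x).
\end{equation}
\end{theorem}

\begin{example}
For $\lambda=(2,2)$ and $n\ge4$, three lattice queues have nonzero weight. Their top rows occupy the columns $\{1,2\}$, $\{1,3\}$ and $\{3,4\}$, and they give
\[
P_{(2,2)}(\x;q,t)=s_{22}+\frac{q-t}{1-qt}\,s_{211}+\frac{(q-t^2)(q-t)}{(1-qt^2)(1-qt)}\,s_{1111}.
\]
\end{example}

\begin{theorem}\label{thm:R}
For every partition $\lambda$, identically in $v$,
\[
R_\lambda(\x;q,t,p)=\sum_{Q\ \mathrm{lattice}}\wt(Q)\,
\det\left[\frac{\theta(vq^{1-j}t^{\nu'_i-i+j})}{\theta(vq^{1-j}t^{\lambda'_j})}\,e_{\nu'_i-i+j}(\x)\right]_{i,j=1}^{L}.
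\]
\end{theorem}

\begin{remark}
Our results concern symmetric polynomials. The sum over queues of a single type $\mu$ does in general depend on $u$, and we do not obtain a $u$-independent elliptic version of the nonsymmetric statements of \cite{CMW}. We also do not treat the analytic eigenfunctions of the Ruijsenaars operators constructed in \cite{LNS}, which are infinite series.
\end{remark}

\subsection{Two triangularity conditions and the plan of the proof}

The proof in \cite{CMW} rests on exchange relations for nonsymmetric polynomials. We use instead two triangularity conditions, following the strategy of Haglund, Haiman and Loehr \cite{HHL}. Define symmetric functions $G_k$ by $G_0=1$ and
\begin{equation}\label{eq:G}
\sum_{r+s=k}(-1)^r\theta(q^rt^s)\,h_rG_s=0\qquad(k\ge1).
\end{equation}
The coefficient of $h_k$ in $G_k$ is $\pm\theta(q^k)/\theta(t^k)\neq0$, so the products $G_\nu=\prod_iG_{\nu_i}$ form a basis.

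\begin{lemma}\label{lem:char}
$P_\lambda$ is the unique symmetric function of the form $m_\lambda+\sum_{\nu<\lambda}c_\nu m_\nu$ such that $\langle P_\lambda,G_\nu\rangle=0$ unless $\nu\le\lambda'$.
\end{lemma}

\begin{proof}
Write $q=e^\alpha$, $t=e^\delta$ and $[\xi]=e^{-\xi/2}\theta(e^\xi)$. For $m\in\Z_{\ge0}^N$, let $T^m$ translate $\xi\in\C^N$ by $m\delta$, and identify a subset $I$ with its indicator vector. Consider the operators
\begin{align*}
D_r&=\sum_{|I|=r}\ \prod_{i\in I,\,j\notin I}\frac{[\xi_i-\xi_j+\alpha]}{[\xi_i-\xi_j]}\ T^I,\\
H_s&=\sum_{|m|=s}\ \prod_{i<j}\frac{[\xi_i-\xi_j+(m_i-m_j)\delta]}{[\xi_i-\xi_j]}
\prod_{i,j}\prod_{k=0}^{m_i-1}\frac{[\xi_i-\xi_j+\alpha+k\delta]}{[\xi_i-\xi_j+\delta+k\delta]}\ T^m.
\end{align*}
Ruijsenaars \cite{Ru} proved that the $D_r$ commute. Noumi and Sano \cite[Theorem 1.2]{NS} proved that $\sum_{r+s=k}(-1)^r[r\alpha+s\delta]D_rH_s=0$ for $k\ge1$. Hence the ring homomorphism $h_r\mapsto D_r$ sends $G_s$ to $e^{s(\alpha-\delta)/2}H_s$.

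No denominator vanishes at the points $\xi_i=\rho_i\delta-i\alpha$ with $\rho\in\Z^N$. So each of these operators $X$ restricts to a matrix, whose entry $X(\rho,\sigma)$ is the coefficient of $T^{\sigma-\rho}$ at the point $\rho$. Let $\rho$ be a partition. Because of the factors $[\xi_i-\xi_{i-1}+\alpha+k\delta]=[(\rho_i-\rho_{i-1}+k)\delta]$, the entry $D_r(\rho,\sigma)$ vanishes unless $\sigma/\rho$ is a vertical strip, and $H_s(\rho,\sigma)$ vanishes unless $\sigma/\rho$ is a horizontal strip. Comparing factors for each pair $i<j$, as in \cite{vDG}, gives
\[
D_r(\rho,\sigma)=\psi'_{\sigma/\rho}(t,q)\,\frac{\gamma_\sigma}{\gamma_\rho},\qquad
\gamma_\rho=\prod_{i<j}\prod_{k=0}^{\rho_i-\rho_j-1}\frac{[k\delta+(j-i+1)\alpha]}{[k\delta+(j-i)\alpha]}.
\]
Thus the coefficient of $\x^\nu$ in $P_\lambda$ is $\gamma_{\lambda'}^{-1}(D_{\nu_1}D_{\nu_2}\cdots)(0,\lambda')$. In particular $P_\lambda$ is symmetric, and $\langle P_\lambda,G_\nu\rangle$ is a multiple of $(H_{\nu_1}H_{\nu_2}\cdots)(0,\lambda')$. This vanishes unless there is a semistandard tableau of shape $\lambda'$ and content $\nu$, that is, unless $\nu\le\lambda'$. The form of the monomial expansion is clear from Definition~\ref{def:P}.

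For uniqueness, note that the matrix $\langle P_\rho,G_{\kappa'}\rangle$ is invertible and vanishes unless $\rho\le\kappa$, so its diagonal entries are nonzero. Let $Z=\sum_{\rho\le\lambda}a_\rho P_\rho$, with $a_\lambda=1$, satisfy the conditions, and take $\rho$ minimal with $a_\rho\ne0$. Then $\langle Z,G_{\rho'}\rangle\ne0$. Hence $\rho'\le\lambda'$, and so $\rho=\lambda$.
\end{proof}

For a partition $\kappa$ put
\begin{equation}\label{eq:S}
S_\kappa(v)=\det\big[f(vt^{1-j},q^{\kappa_i-i+j})\,h_{\kappa_i-i+j}\big]_{i,j},\qquad
\Lambda_\kappa(v)=\prod_if(vt^{1-i},q^{\kappa_i}).
\end{equation}
The determinant may have any size that is at least the number of parts of $\kappa$. Let $K_{\lambda\kappa}$ be the sum of $\wt(Q)$ over lattice queues of shape $\lambda$ and content $\kappa$. For a weak composition $\nu$ of $N$, let
\[
A_\nu(u)=\sum_{Q\text{ of content }\nu}\wt_u(Q)\prod_if(u_i,q^{\mu_i}).
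\]
Most of our work goes into the following three properties.

\begin{theorem}\label{thm:abc}
There is a symmetric function $Z_\lambda$ of degree $N$, independent of $u$ and $n$, such that
\begin{align}
A_\nu(u)&=\langle Z_\lambda,h_\nu\rangle\prod_if(u_i,q^{\nu_i}),\label{a}\\
\langle Z_\lambda,G_\nu\rangle&=0\quad\text{unless }\nu\le\lambda',\label{b}\\
\langle Z_\lambda,S_\kappa(v)\rangle&=\Lambda_\lambda(v)\,K_{\lambda\kappa}.\label{c}
\end{align}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:schur} from Theorem~\ref{thm:abc}]
By \eqref{a}, the right side of \eqref{eq:main} is $Z_\lambda(\x)$. A ball system whose content is a partition $\nu$ exists only if $\nu\le\lambda$, and for $\nu=\lambda$ it is left justified. In that case all pairings are trivial. Indeed, a nontrivially paired ball of largest label would lie immediately above a ball of larger label, and the latter would be the partner of another nontrivially paired ball. Hence $Z_\lambda=m_\lambda+(\text{lower terms})$, and also
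\begin{equation}\label{eq:Ktri}
K_{\lambda\lambda}=1,\qquad K_{\lambda\kappa}=0\ \text{ unless }\kappa\le\lambda.
\end{equation}
Now \eqref{b} and Lemma~\ref{lem:char} give $Z_\lambda=P_\lambda$.

For symmetric $F$, the polynomial $\prod_{i<j}(x_i-x_j)\,\mathcal O(v)F$ is the antisymmetrization of $\prod_jx_j^{n-j}\theta(vt^{1-j}T_{q,x_j})F$. So the coefficient of $s_\kappa$ in $\mathcal O(v)F$ is $\langle F,S_\kappa(v)\rangle\prod_{j=1}^n\theta(vt^{1-j})$, and \eqref{c} gives Theorem~\ref{thm:schur}. For \eqref{eq:schur}, set $p=0$ and then $v=0$.
\end{proof}

In Section~\ref{sec:order} we write the total weight of a ball system as the symmetrization of a single product. In Section~\ref{sec:hecke} we turn this product into a trace and prove \eqref{a}. Sections~\ref{sec:res} and~\ref{sec:lattice} evaluate the trace on other modules, which gives \eqref{b} and \eqref{c}. Section~\ref{sec:dual} proves Theorem~\ref{thm:R}. Section~\ref{sec:compare} compares our formulas with earlier ones and derives an integrality theorem.

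\section{Changing the pairing order}\label{sec:order}

In this section we take $\lambda'_r$ balls in row $r$ and treat their values $z_b$ as independent variables. Formula \eqref{eq:w} makes sense for any linking, and for any order on each row in which the labels weakly decrease. The next lemma is an elliptic version of \cite[Lemma 2.1]{CMW}.

\begin{lemma}\label{lem:order}
Fix the labels in rows $r$ and $r-1$. The sum of $\prod_{b\text{ in row }r}w(b)$ over all label-preserving injections from row $r$ to row $r-1$ does not depend on the order of the balls of equal label in row $r$.
\end{lemma}

\begin{proof}
It suffices to exchange two consecutive balls of equal label, with values $y_1,y_2$. Fix all other pairings, and let $c_1,c_2$ be the values of the two remaining partners. Let $F$ be the number of free balls for the first of the two, and put $a=q^dt^{F-2}$. Up to factors which are symmetric in $y_1,y_2$ and in $c_1,c_2$, the sum over the two possible matchings is
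\[
\Gamma(y_1,y_2)=\frac{\theta(tc_1/c_2)}{\theta(c_1/c_2)}\,
\theta\Big(\frac{aty_1}{c_1}\Big)\theta\Big(\frac{y_1}{tc_2}\Big)\theta\Big(\frac{y_2}{c_1}\Big)\theta\Big(\frac{ay_2}{c_2}\Big)+(c_1\leftrightarrow c_2).
\]
In each of $y_1,y_2$, this is a holomorphic function $\varphi$ on $\C^*$ with $\varphi(py)=c_1c_2a^{-1}y^{-2}\varphi(y)$. A nonzero function of this kind has two zeros modulo $p^\Z$, with product $c_1c_2/a$. Since $at^2\notin p^\Z$, such a function is determined by its values at $tc_1$ and $tc_2$. So we need only check that $\Gamma(tc_1,tc_2)=\Gamma(tc_2,tc_1)$. On each side one of the two terms vanishes, and the other equals $\theta(at)\theta(at^2)\theta(tc_1/c_2)\theta(tc_2/c_1)$.
\end{proof}

Define
\[
W(z)=\sum_{\text{linkings}}\ \prod_{b\text{ in row }1}f(z_b,q^{\ell(b)})\prod_{b\text{ in rows }\ge2}w(b).
\]
If we fix all labels and sum over the injections from the bottom up, Lemma~\ref{lem:order} shows that $W$ does not depend on the orders used. This remains true if the order on row $r$ is allowed to depend on the labels and on the pairings from higher rows. In particular $W$ is symmetric in the variables of each row.

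\begin{lemma}\label{lem:W}
\leavevmode
\begin{enumerate}
\item Multiplying one variable $z_b$ by $p$ multiplies $W$ by $q^{-1}$.
\item At the values of the balls of a ball system, with $u$ generic, $W$ equals the sum of $\wt_u(Q)\prod_if(u_i,q^{\mu_i})$ over the multiline queues $Q$ on that ball system.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:f}, multiplying $z_b$, $z_{b'}$ or $z_c$ by $p$ multiplies \eqref{eq:w} by $q^{-d}$, $q^d$ or $1$ respectively. A ball of label $\ell$ in row $r$ therefore gets $q^{-(\ell-r+1)}$ from its own pairing, or from $f(z_b,q^\ell)$ if $r=1$. It gets $q^{\ell-r}$ from the pairing which arrives from above, and there is such a pairing unless $\ell=r$.

(2) No denominator vanishes. Fix the labels. Within each label, put first the balls which lie immediately above a ball of the same label, and then the others from right to left. If $b$ is immediately above a ball $c\in\Phi(b)\setminus\{b'\}$, then $f(z_b/z_c,t^{-1})=0$. This removes all terms in which a ball is immediately above one of smaller label. It also forces the balls that we put first to be trivially paired, one after the other. What remains is the set of multiline queues, with the order of Definition~\ref{def:wt}.
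\end{proof}

We now single out one term of $W$. Call the pairs $(a,r)$ with $1\le a\le\lambda'_r$ \emph{cells}, and say that $(a,r)$ lies in row $r$. Number the cells $1,\dots,N$ by increasing $r$, and within a row by increasing $a$. Put a ball of value $z_i$ in cell $i$, order each row by this numbering, and link $(a,r)$ to $(a,r-1)$. Then $(a,r)$ has label $\lambda_a$. The last $k_r=\lambda'_r-\lambda'_{r+1}$ cells of row $r$ are the \emph{tops} of their strands. Let $[k]_t!=\prod_{i=1}^k(1-t^i)/(1-t)$, and define
\[
\zeta_{ij}=\frac{z_j-tz_i}{z_j-z_i},\qquad \beta(z)=\prod_{a=1}^{\lambda'_1}f(z_a,q^{\lambda_a}),
\]
\[
\Psi(z)=\beta(z)\prod_{b\text{ in rows }\ge2}w(b)\ \prod_{r=1}^L\Big(\frac1{[k_r]_t!}\prod_{\substack{i<j\\ \text{tops in row }r}}\zeta_{ij}\Big).
\]
A \emph{Hessenberg function} is a weakly increasing map $\eta$ from $\{1,\dots,N\}$ to itself with $\eta(i)\ge i$. Its \emph{edges} are the pairs $i<j\le\eta(i)$, and we write $\Pi_\eta$ for the product of $\zeta_{ij}$ over its edges. Let $\mathcal U\subset(\C^*)^N$ be the open set on which no ratio $z_i/z_j$ lies in $p^\Z\setminus\{1\}$.

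\begin{lemma}\label{lem:Psi}
\leavevmode
\begin{enumerate}
\item The sum of $\Psi$ over all permutations of the variables within rows is $W$.
\item We have $\Psi=\beta g\sum_\eta\epsilon_\eta\Pi_\eta$, where $g$ is holomorphic on $\mathcal U$, $\epsilon_\eta=\pm1$, and $\eta$ runs over a set of Hessenberg functions whose edges join cells in equal or adjacent rows.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An arrangement of the balls of each row in its cells is the same as a linking together with an order on the tops in each row. Fix the labels and the orders on the tops. By Lemma~\ref{lem:order}, the sum over linkings of the factors other than the $\zeta_{ij}$ does not depend on these orders. Summing $\prod\zeta_{ij}$ over the orders of the tops in row $r$ gives $[k_r]_t!$, by \cite[III (1.4)]{Mac}.

(2) Call two cells \emph{attacking} if they lie in the same row, or if they are $(c,r-1)$ and $(a,r)$ with $a<c$. Call $(a,r-1)$ and $(a,r)$ a \emph{vertical} pair. Apart from constants, $\Psi/\beta$ has exactly one factor for each attacking or vertical pair $i<j$. For an attacking pair this factor is $f(z_i/z_j,t)$, $f(z_j/z_i,t^{-1})$ or $\zeta_{ij}$, and so it is $\zeta_{ij}$ times a holomorphic function on $\mathcal U$. For a vertical pair it is $f(z_j/z_i,q^dt^{F-1})$, which is $\zeta_{ij}-1=(1-t)z_i/(z_j-z_i)$ times such a function. Expand the product of the factors $\zeta_{ij}-1$. The attacking pairs together with any set of vertical pairs are the edges of a Hessenberg function, since $(c,r)$ is joined to the rest of row $r$, to the cells $(a,r+1)$ with $a<c$, and possibly to $(c,r+1)$.
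\end{proof}

\section{The affine Hecke algebra and multiline queues: the proof of \eqref{a}}\label{sec:hecke}

Let $\mathcal H_N$ be the subalgebra of $\C(z_1,\dots,z_N)\rtimes S_N$ generated by the $z_i^{\pm1}$ and the elements $U_i=(1+s_i)\zeta_{i,i+1}$. This is the affine Hecke algebra of $GL_N$, with generators $T_i=U_i-1$ satisfying $(T_i-t)(T_i+1)=0$. A \emph{weight} of a finite-dimensional module is a joint eigenvalue of $(z_1,\dots,z_N)$. Recall that $t$ is not a root of unity. We use four standard facts.

\begin{enumerate}
\item[(H1)] Let $S_{[a,b]}$ be the group of permutations of $\{a,\dots,b\}$. The Hecke symmetrizer is
\[
U_{[a,b]}:=\sum_{\sigma\in S_{[a,b]}}T_\sigma=\Big(\sum_{\sigma\in S_{[a,b]}}\sigma\Big)\prod_{a\le i<j\le b}\zeta_{ij},
\]
and $U_{[a,b]}U_{[a,c]}=[b-a+1]_t!\,U_{[a,c]}$ for $b\le c$ \cite[Section 5.5]{MacA}.

\item[(H2)] For $\kappa\vdash N$ and $v\in\C^*$ there is a module $V_\kappa(v)$ with a basis indexed by the standard tableaux $Y$ of shape $\kappa$ \cite{Ram}. If $i$ lies in row $a$ and column $b$ of $Y$, then $z_iY=vt^{b-a}Y$. The vector $U_iY$ is a combination of $Y$ and, if it is standard, $s_iY$. The tableaux which agree with $Y$ outside the entries $a,\dots,b$ span a skew Specht module. By the Pieri rule, $U_{[a,b]}$ kills this span unless those entries form a vertical strip.

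\item[(H3)] The weights of an induction product $V_{\kappa^1}(v_1)\times\dots\times V_{\kappa^k}(v_k)$ are the shuffles of the weights of its factors. In the basis given by coset representatives, the generators act by Laurent polynomials in $v_1,\dots,v_k$.

\item[(H4)] The Grothendieck ring under induction is commutative, and in it
\[
[V_\kappa(v)]=\det\big[\,[V_{(\kappa_i-i+j)}(vt^{1-j})]\,\big]_{i,j},
\]
with the usual conventions for nonpositive indices \cite{Ch,Ze}.
\end{enumerate}

The modules of a single row or column are one-dimensional. Their weights are the \emph{increasing strings} $(v,vt,vt^2,\dots)$ and the \emph{decreasing strings} $(v,vt^{-1},vt^{-2},\dots)$.

A function $\varphi$ which is holomorphic near the weights of a module $M$ acts on $M$ through its Taylor expansions on the generalized weight spaces. On any finite collection of modules this action agrees with that of a single polynomial. Hence, for $C\in\mathcal H_N$, the trace $\tr(\varphi C;M)$ depends only on the class of $M$ in the Grothendieck group.

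For a Hessenberg function $\eta$ put
\[
C_\eta=\frac{U_{[1,\eta(1)]}U_{[2,\eta(2)]}\cdots U_{[N,\eta(N)]}}{\prod_i[\eta(i)-i]_t!}\in\mathcal H_N .
\]

\begin{lemma}\label{lem:diag}
\leavevmode
\begin{enumerate}
\item In an induction product of one-row and one-column modules with generic parameters, the diagonal entry of $C_\eta$ at the vector of weight $z$ is $\Pi_\eta(z)$.
\item In $V_\kappa(v)$, the diagonal entry of $C_\eta$ at a tableau $Y$ of weight $z$ is $\Pi_\eta(z)$ if the entries $i,\dots,\eta(i)$ form a vertical strip for every $i$. Otherwise it is $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases there is a basis of vectors with distinct weights, and $U_{[a,b]}$ changes a weight only by permuting its coordinates $a,\dots,b$. Expand the diagonal entry at a basis vector $Y$ as a sum over closed paths. The factors to the right of $U_{[i,\eta(i)]}$ fix the coordinates before $i$, and the factors to its left fix those after $\eta(i)$. So on a closed path this factor acts within the span $M_i$ of the basis vectors which agree with $Y$ outside $[i,\eta(i)]$. With (H2), this proves the vanishing in (2).

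In the remaining cases the coordinates $z_i,\dots,z_k$, where $k=\eta(i)$, are distinct on $M_i$, so their differences are invertible there. The element $U_j-\zeta_{j,j+1}=s_j\zeta_{j,j+1}$ exchanges the coordinates $j$ and $j+1$ of a weight. Expanding $U_{[i,k]}$ in these elements shows that its component in $\C(z)\sigma$ acts on $M_i$ and permutes the weights by $\sigma$. By (H1), the components with $\sigma(i)=i$ add up to
\[
\Big(\prod_{j=i+1}^k\zeta_{ij}\Big)U_{[i+1,k]}.
\]
Only these components contribute to the diagonal entry $\Delta_i$ of $U_{[i,\eta(i)]}\cdots U_{[N,\eta(N)]}$ at $Y$, because the other factors fix the coordinate $i$. Using (H1) again,
\[
\Delta_i=[\eta(i)-i]_t!\ \Big(\prod_{j=i+1}^{\eta(i)}\zeta_{ij}(z)\Big)\Delta_{i+1},\qquad\Delta_{N+1}=1.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:reg}
Consider increasing or decreasing strings of total length $N$, with parameters $v=(v_1,\dots,v_k)$, and fix $v^0\in(\C^*)^k$. Suppose that $\varphi(z;v)$ is holomorphic near $(z^0;v^0)$ for every shuffle $z^0$ of the strings at $v^0$. Then the sum of $\varphi\,\Pi_\eta$ over all shuffles is holomorphic in $v$ at $v^0$.
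\end{corollary}

\begin{proof}
For generic $v$ near $v^0$, the sum is the trace of $\varphi C_\eta$ on the induction product. Take small disjoint discs around the coordinates of the weights at $v^0$, and put $\varphi=0$ on those products of discs which contain no weight. Then $\varphi$ acts by the Cauchy integral $(2\pi\mathrm i)^{-N}\oint\varphi(y;v)\prod_j(y_j-z_j)^{-1}dy$. By (H3), this matrix and that of $C_\eta$ are holomorphic in $v$.
\end{proof}

With the notation of Lemma~\ref{lem:Psi}, define
\[
\chi(M)=\tr\Big(\beta g\sum_\eta\epsilon_\eta C_\eta\,;M\Big)
\]
for every module $M$ whose weights lie in $\mathcal U$ and have no coordinate in $p^\Z$. For the modules of Lemma~\ref{lem:diag}(1), $\chi(M)$ is the sum of $\Psi$ over all shuffles.

\begin{proof}[Proof of \eqref{a}]
Consider the shuffles of the strings $(u_i,u_it,\dots,u_it^{\nu_i-1})$, with $u$ generic. If one string meets a row of cells twice, then two consecutive entries of that string lie in that row, and $\Psi$ vanishes. Any other shuffle is the same as a ball system of content $\nu$ with an order on each row, where column $i$ has a ball in each row that string $i$ meets. Lemmas~\ref{lem:Psi}(1) and~\ref{lem:W}(2) now give
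\begin{equation}\label{eq:Atrace}
A_\nu(u)=\chi\big(V_{(\nu_1)}(u_1)\times\dots\times V_{(\nu_n)}(u_n)\big).
\end{equation}

By its definition, $A_\nu(u)\prod_i\theta(u_i)$ can have poles only along divisors $u_i=p^at^bu_j$ with $i\neq j$. By Corollary~\ref{cor:reg}, it is regular at a generic point of such a divisor when $a=0$. By Lemma~\ref{lem:W}(1), replacing $u_i$ by $pu_i$ multiplies $A_\nu$ by $q^{-\nu_i}$, so the same holds for all $a$. Hence $A_\nu(u)\prod_i\theta(u_i)$ is holomorphic on $(\C^*)^n$.

It follows that $c_\nu=A_\nu(u)/\prod_if(u_i,q^{\nu_i})$ is an elliptic function of each $u_i$ with at most one simple pole modulo $p^\Z$. It is therefore constant. Since $W$ is symmetric in each row, $A_\nu(u)$ is unchanged when $\nu$ and $u$ are permuted together, so $c_\nu$ is symmetric in $\nu$. Adding an empty column does not change $c_\nu$. We take $Z_\lambda=\sum_{\nu\vdash N}c_\nu m_\nu$.
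\end{proof}

By continuity, the trace in \eqref{eq:Atrace} equals the right side of \eqref{a} wherever the trace is defined. Applying (H4), we obtain, for generic $v_1,\dots,v_k$ and partitions $\kappa^i$ of total size $N$,
\begin{equation}\label{eq:chi}
\chi\big(V_{\kappa^1}(v_1)\times\dots\times V_{\kappa^k}(v_k)\big)=\big\langle Z_\lambda,S_{\kappa^1}(v_1)\cdots S_{\kappa^k}(v_k)\big\rangle .
\end{equation}

\section{Residues of decreasing strings: the proof of \eqref{b}}\label{sec:res}

\begin{lemma}\label{lem:resG}
For $k\ge1$, the residue of $S_{(1^k)}(yt^{k-1})$ at $y=1$ is a nonzero multiple of $G_k$.
\end{lemma}

\begin{proof}
Put $G_s(y)=S_{(1^s)}(yt^{s-1})\,\theta(y)/\theta(yt^s)$, so that $G_0(y)=1$. Expanding the determinant \eqref{eq:S} along its first row gives
\[
\sum_{r+s=k}(-1)^r\theta(yq^rt^s)\,h_r\,G_s(y)=0 .
\]
By induction and \eqref{eq:G}, $G_k(y)$ is regular at $y=1$ with value $G_k$. The residue is $\theta(t^k)G_k/\theta'(1)$.
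\end{proof}

Let $\nu\vdash N$ have $k$ parts, and consider the decreasing strings $(y_it^{\nu_i-1},\dots,y_it,y_i)$ for $1\le i\le k$. By \eqref{eq:chi} and Lemma~\ref{lem:resG}, $\langle Z_\lambda,G_\nu\rangle$ is a nonzero multiple of
\begin{equation}\label{eq:iterres}
\Res_{y_k=1}\cdots\Res_{y_1=1}\ \sum_{\text{shuffles }z}\Psi(z).
\end{equation}
Fix one of the functions $\eta$ of Lemma~\ref{lem:Psi}, and fix cells $j_1,\dots,j_k$ lying in rows $r_1,\dots,r_k$. Let $\Sigma(y)$ be the sum of $\beta g\Pi_\eta$ over the shuffles in which string $i$ ends in cell $j_i$ for all $i$.

\begin{lemma}\label{lem:poles}
Near $y=(1,\dots,1)$, the poles of $\Sigma$ lie on the hyperplanes $y_i=1$ with $r_i=1$, and $y_i=y_{i'}$ with $|r_i-r_{i'}|\le1$.
\end{lemma}

\begin{proof}
In each term $g$ is regular, $\beta$ has poles only on $y_i=1$ with $r_i=1$, and $\Pi_\eta$ has poles only on hyperplanes $y_i=y_{i'}$. After renumbering the strings, it remains to show that $\Sigma$ is regular at a generic point $y^0$ of the hyperplane $y_1=y_2$ when $r_2\ge r_1+2$.

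Let $N'$ be the last cell of row $r_1+1$. Group the shuffles according to what they place in the cells after $N'$. Within one group, the first $N'$ cells hold a shuffle of fixed initial segments of the strings. This shuffle is arbitrary, except that string $i$ must end in $j_i$ whenever $j_i\le N'$. The entry $y_2$ is not in these segments. So at $y^0$ the condition can be read from the values alone: it says that $z_{j_i}=y_i^0$ whenever $j_i\le N'$.

A factor $\zeta_{ab}$ of $\Pi_\eta$ with $b>N'$ involves only cells in rows above $r_1$. In our group these cells hold no entry of string $1$, so the factor is regular at $y^0$. Define $\varphi(z_1,\dots,z_{N'};y)$ to be the product of $\beta g$ and these factors near the shuffles which satisfy the condition at $y^0$, and to be $0$ near the other shuffles of the segments. The contribution of the group is the sum of $\varphi\,\Pi_{\min(\eta,N')}$ over all shuffles of the segments. It is regular at $y^0$ by Corollary~\ref{cor:reg}, applied with $N'$ in place of $N$.
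\end{proof}

\begin{proof}[Proof of \eqref{b}]
By Lemma~\ref{lem:poles}, $\Sigma$ is locally a holomorphic function divided by powers of the linear forms listed there. Taking the residue at $y_i=1$ turns the denominators $y_i-y_{i'}$ into powers of $1-y_{i'}$, and creates no others. So the iterated residue of $\Sigma$ vanishes unless $r_1=1$ and $r_i\le1+\max(r_1,\dots,r_{i-1})$ for $i>1$. In that case $r_i\le i$ for all $i$, so the first $i$ strings lie in the first $i$ rows. Thus \eqref{eq:iterres} can be nonzero only if $\nu_1+\dots+\nu_i\le\lambda'_1+\dots+\lambda'_i$ for all $i$.
\end{proof}

\section{Lattice queues: the proof of \eqref{c}}\label{sec:lattice}

Fix $\kappa\vdash N$ and a generic $v$. By \eqref{eq:chi}, we must compute $\chi(V_\kappa(v))$. In this section, limits are taken as $u$ tends along a generic line to the point $u^0$ with $u^0_i=vt^{1-i}$.

Identify the ball of height $h$ in column $i$ with the box $(i,h+1)$ of $\kappa$, and write in each box the row number of its ball. The entries strictly increase along the rows of $\kappa$. They weakly increase down the columns exactly when the ball system is lattice. At $u^0$, the left ball of a domino has $t$ times the value of the right ball.

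Call two dominoes, one immediately above the other, a \emph{square}, and name its balls as follows:
\[
\begin{matrix}c^+&b\\ c&b^-\end{matrix}
\]

\begin{lemma}\label{lem:square}
In a lattice ball system, two distinct balls in equal or adjacent rows have the same value at $u^0$ only if they are the balls $b$ and $c$ of a square.
\end{lemma}

\begin{proof}
Balls of equal value correspond to boxes $(i,j)$ and $(i+k,j+k)$, whose entries differ by at least $k$. So $k=1$, and the entries are $r-1$ and $r$ for some $r$. The boxes $(i+1,j)$ and $(i,j+1)$ must then contain $r-1$ and $r$ respectively.
\end{proof}

\begin{lemma}\label{lem:limW}
$\chi(V_\kappa(v))$ is the limit of the sum of $W$ over the lattice ball systems of content $\kappa$.
\end{lemma}

\begin{proof}
A filling $Y$ of $\kappa$ by $1,\dots,N$ with increasing rows is the same as a shuffle $z(Y;u)$ of the strings $(u_i,\dots,u_it^{\kappa_i-1})$. Let $Y$ be standard. If every set of entries $i,\dots,\eta(i)$ forms a vertical strip, then $\Pi_\eta(z(Y;u))$ is regular at $u^0$. Otherwise some edge joins consecutive entries of one string, and $\Pi_\eta(z(Y;u))$ vanishes identically. By Lemma~\ref{lem:diag}(2),
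\[
\chi(V_\kappa(v))=\sum_{Y\text{ standard}}\lim\Psi(z(Y;u)).
\]
As in the proof of \eqref{a}, only fillings which come from a ball system with ordered rows contribute. Such a filling is standard exactly when the ball system is lattice and no domino is \emph{reversed}, meaning that its right ball precedes its left ball. By Lemma~\ref{lem:Psi}(1), it now suffices to show that each $\Pi_\eta$ tends to $0$ on an ordered lattice ball system with a reversed domino.

We may assume that $\Pi_\eta$ does not vanish identically on it. Each reversed domino is an edge whose factor $\zeta$ vanishes at $u^0$. By Lemma~\ref{lem:square}, each pole is simple and comes from an edge $(c,b)$ in a square. Neither $(c,c^+)$ nor $(b^-,b)$ is an edge, since its factor would vanish identically. Identifying balls with their cells, we get $\eta(b^-)<b\le\eta(c)<c^+$. Hence $b^-<c$ and $b<c^+$, so both dominoes of the square are reversed. A maximal vertical stack of $k$ reversed dominoes therefore contributes $k$ zeros and at most $k-1$ poles, and all poles arise in this way.
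\end{proof}

\begin{lemma}\label{lem:inverted}
Let $Q$ be a multiline queue on a lattice ball system. If $Q$ has no inverted domino, then no denominator in $\wt_u(Q)$ vanishes at $u^0$. Otherwise $\lim\wt_u(Q)=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:square}, a vanishing denominator comes from a square in which $b$ is nontrivially paired and $c\in\Phi(b)$. Call such a square \emph{polar}. It contributes one simple pole.

In a polar square we have $\ell(b^-)>\ell(b)\ge\ell(c)\ge\ell(c^+)$. If $\ell(b)=\ell(c^+)$, then $c^+$ is trivially paired with $c$ before the turn of $b$, contradicting $c\in\Phi(b)$. So both dominoes of a polar square are inverted, which proves the first statement.

The right ball of an inverted domino in row $r$ has label greater than $r$. It is therefore the partner of a ball in row $r+1$, for which the left ball is free. If this pairing is nontrivial, the factor $f(z_{b'}/z_c,t)$ of \eqref{eq:w} which belongs to the domino vanishes at $u^0$. This applies to the lower domino of a polar square, since $b^-$ is not the partner of $b$.

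It also applies to a highest inverted domino. For suppose that its right ball were trivially paired from above. The lattice condition would then put a ball immediately above its left ball, with label at most that of the left ball. This would give a higher inverted domino. A highest inverted domino is not the lower domino of a polar square, so the zeros outnumber the poles.
\end{proof}

\begin{proof}[Proof of \eqref{c}]
By Lemmas~\ref{lem:limW}, \ref{lem:W}(2) and~\ref{lem:inverted}, $\chi(V_\kappa(v))$ is the sum of $\wt_{u^0}(Q)\prod_if(u^0_i,q^{\mu_i})$ over lattice queues of content $\kappa$. Their bottom rows are left justified with weakly decreasing labels, so $\mu=\lambda$ and the product is $\Lambda_\lambda(v)$. Finally $\wt_{u^0}(Q)=\wt(Q)$, because \eqref{eq:w} depends only on ratios of values.
\end{proof}

This finishes the proof of Theorem~\ref{thm:abc}, and hence of Theorems~\ref{thm:main} and~\ref{thm:schur}.

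\section{Exchanging $q$ and $t$: the proof of Theorem~\ref{thm:R}}\label{sec:dual}

We show that the matrix $(K_{\lambda\kappa})$ is inverted by transposing it, conjugating its indices, and exchanging $q$ and $t$.

\begin{lemma}\label{lem:sylvester}
We have
\[
\sum_{\kappa\vdash N}S_\kappa(v/t)\otimes\hat S_{\kappa'}(1/v)=\sum_{\kappa\vdash N}S_\kappa(v)\otimes\hat S_{\kappa'}(1/(qv)).
\]
\end{lemma}

\begin{proof}
Write $h_a$ for $h_a\otimes1$ and $h'_b$ for $1\otimes h_b$. In a free module with basis $\varepsilon_{-N},\dots,\varepsilon_N$, define for $0\le a,b\le N$ the vectors
\[
X_b=\sum_{a=0}^Nh_a\,\theta(vq^at^{-b})\,\varepsilon_{a-b},\qquad
X'_a=\sum_{b=0}^N(-1)^bh'_b\,\theta(vq^at^{-b})\,\varepsilon_{a-b}.
\]
They satisfy $\sum_b(-1)^bh'_bX_b=\sum_ah_aX'_a$. Since $h_0=h'_0=1$, it follows that
\begin{equation}\label{eq:dets}
\det(X_1,\dots,X_N,X'_0,\dots,X'_N)=\pm\det(X_0,\dots,X_N,X'_1,\dots,X'_N).
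\end{equation}

Apply the Laplace expansion to the left side. The vectors $X_j$ use the coordinates $\kappa_i-i$ ($1\le i\le N$) for some partition $\kappa$, and the vectors $X'_{j-1}$ use the complementary coordinates $i-1-\kappa'_i$ ($1\le i\le N+1$). Up to a fixed sign, the Laplace sign is $(-1)^{|\kappa|}$. Put $a=\kappa_i-i+j$ and $b=\kappa'_i-i+j$. By \eqref{eq:f}, the entries of the two minors are
\[
\theta(vt^{-j})\,f(vt^{-j},q^a)\,h_a\qquad\text{and}\qquad\theta(vq^{j-1})\,(-t)^{-b}f(v^{-1}q^{1-j},t^b)\,h'_b .
\]
So for $k\le N$, the part of bidegree $(k,k)$ of the left side is
\[
\pm\Theta\,t^{-k}\sum_{\kappa\vdash k}S_\kappa(v/t)\otimes\hat S_{\kappa'}(1/v),\qquad
\Theta=\theta(v)\prod_{j=1}^N\theta(vt^{-j})\theta(vq^j),
\]
with a sign independent of $k$. On the right side of \eqref{eq:dets}, the vectors $X_{j-1}$ use the coordinates $\kappa_i-i+1$ and the vectors $X'_j$ use $i-\kappa'_i$. This gives the same expression with $S_\kappa(v)\otimes\hat S_{\kappa'}(1/(qv))$ as the summand. The case $k=0$ shows that the signs agree, and the case $k=N$ is the lemma.
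\end{proof}

\begin{proposition}\label{prop:inverse}
For $\lambda,\rho\vdash N$, we have $\sum_\kappa K_{\lambda\kappa}\hat K_{\rho'\kappa'}=\delta_{\lambda\rho}$.
\end{proposition}

\begin{proof}
Call the sum $J_{\lambda\rho}$. By \eqref{eq:Ktri}, $J_{\rho\rho}=1$. Pair Lemma~\ref{lem:sylvester} with $P_\lambda\otimes\hat P_{\rho'}$ and use \eqref{c}. If $J_{\lambda\rho}\ne0$, we obtain
\[
\frac{\Lambda_\lambda(v/t)}{\Lambda_\lambda(v)}=\frac{\hat\Lambda_{\rho'}(1/(qv))}{\hat\Lambda_{\rho'}(1/v)}.
\]
The same equation holds with $\rho$ in place of $\lambda$. Therefore
\[
\frac{\Lambda_\lambda(v)}{\Lambda_\rho(v)}=\prod_i\frac{\theta(vq^{\lambda_i}t^{1-i})}{\theta(vq^{\rho_i}t^{1-i})}
\]
is invariant under $v\mapsto v/t$. Its divisor on $\C^*/p^\Z$ is finite, and $t$ has infinite order in this group, so the divisor is empty. Multiplicative independence now forces $\lambda=\rho$.
\end{proof}

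\begin{proof}[Proof of Theorem~\ref{thm:R}]
Let $\omega$ be the involution $h_k\mapsto e_k$. By \eqref{eq:R} and \eqref{c},
\[
\omega\hat S_{\kappa'}(v)=\sum_\rho\langle\hat P_{\rho'},\hat S_{\kappa'}(v)\rangle R_\rho=\sum_\rho\hat\Lambda_{\rho'}(v)\hat K_{\rho'\kappa'}R_\rho .
\]
Proposition~\ref{prop:inverse} gives $\sum_\kappa K_{\lambda\kappa}\,\omega\hat S_{\kappa'}(v)=\hat\Lambda_{\lambda'}(v)R_\lambda$. Only partitions with $\kappa_1\le L$ occur, so we may take the determinants to have size $L$. Dividing their $j$th columns by the factors $f(vq^{1-j},t^{\lambda'_j})$ of $\hat\Lambda_{\lambda'}(v)$ gives the stated formula. In $n$ variables, the determinants with $\kappa'_1>n$ have a zero first row, so queues with $n$ columns suffice.
\end{proof}

\section{Comparison with other formulas for Macdonald polynomials}\label{sec:compare}

Formula \eqref{eq:main} generally has more terms than the tableau sum of Definition~\ref{def:P}. In return it controls the denominators. Those of the tableau sum come from all the intermediate shapes, whereas the denominators of \eqref{eq:main} which do not involve $u$ come from $\lambda$ alone. This gives an elliptic version of the integrality of Macdonald's forms $J_\lambda$. Write $a(s)$ and $l(s)$ for the arm and leg of a box.

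\begin{corollary}
The monomial coefficients of $\prod_{s\in\lambda}\theta(q^{a(s)}t^{l(s)+1})\,P_\lambda(\x;q,t,p)$ are holomorphic for $q,t\in\C^*$ and $|p|<1$, and they lie in $\Z[q^{\pm1},t^{\pm1}][[p]]$.
\end{corollary}

\begin{proof}
The $i$th ball of row $r$ in the pairing order has $d=\lambda_i-r+1$ and $F=\lambda'_{r-1}-i+1$. So its denominator $\theta(q^dt^F)$ is the factor of the box $(i,r-1)$, and different balls give different boxes. For a nontrivially paired ball, $b$, $b'$ and $c$ in \eqref{eq:w} lie in different columns. Hence every other denominator in \eqref{eq:main} has the form $\theta(t^ku_i/u_j)$ with $i\ne j$, or $\theta(q^ku_i)$. Near any given $(q,t,p)$ these are nonzero for a suitable $u$, which proves holomorphy. For integrality, expand \eqref{eq:main} in $p$. Then expand each coefficient as a Laurent series in $u_1/u_2,\dots,u_{n-1}/u_n,u_n$, and take the constant term.
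\end{proof}

Even at $p=0$, Theorem~\ref{thm:main} gives an $n$-parameter family of formulas for $P_\lambda(\x;q,t)$. By Lemma~\ref{lem:order}, its right side is invariant under permutations of the pairs $(x_i,u_i)$. The cyclic order of the sites, which is built into the statistics of \cite{CMW}, appears only in the limit of Remark~\ref{rem:limit}.

Haglund and Wilson \cite{HW} gave a different Schur expansion of $J_\lambda$, as a sum over integral form tableaux, using chromatic quasisymmetric functions. The terms of \eqref{eq:schur} carry signs, as well as denominators $1-t^k$ which cancel only in the sum, so \eqref{eq:schur} is not a positivity statement. The expansion in Lemma~\ref{lem:Psi}(2) is modeled on the inclusion--exclusion over graphs and Dyck paths in \cite{HW} and \cite{CM}. Chromatic quasisymmetric functions are known to be given by traces of the finite Hecke algebra \cite{CHSS}, and Lemma~\ref{lem:diag} is in the same spirit. The shape of $\Psi$ follows the elliptic weight functions of Rim\'anyi, Tarasov and Varchenko \cite{RTV}. Related symmetrizations over trees occur in Smirnov's formula for the elliptic stable envelopes of the Hilbert scheme \cite{Sm}.

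Finally, since the sum in Theorem~\ref{thm:schur} does not depend on $v$, the polynomial $P_\lambda$ is an eigenfunction of $\mathcal O(v')^{-1}\mathcal O(v)$ for generic $v'$, as conjectured in \cite[Section 5]{MMZ}. The integrability of these operators is under active study (see for example \cite{Ko}), and we claim no priority for this consequence. What Theorem~\ref{thm:schur} adds to it is the explicit sum over queues.

\begin{thebibliography}{99}

\bibitem{AKMM} H. Awata, H. Kanno, A. Mironov and A. Morozov, \emph{Shiraishi functor and non-Kerov deformation of Macdonald polynomials}, Eur. Phys. J. C 80 (2020).

\bibitem{BDW} H. Ben Dali and L. Williams, \emph{A combinatorial formula for interpolation Macdonald polynomials}, arXiv:2510.02587.

\bibitem{BW} A. Borodin and M. Wheeler, \emph{Nonsymmetric Macdonald polynomials via integrable vertex models}, arXiv:1904.06804.

\bibitem{CM} E. Carlsson and A. Mellit, \emph{A proof of the shuffle conjecture}, J. Amer. Math. Soc. 31 (2018).

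\bibitem{Ch} I. Cherednik, \emph{An analogue of the character formula for Hecke algebras}, Funct. Anal. Appl. 21 (1987).

\bibitem{CHSS} S. Clearman, M. Hyatt, B. Shelton and M. Skandera, \emph{Evaluations of Hecke algebra traces at Kazhdan--Lusztig basis elements}, Electron. J. Combin. 23 (2016).

\bibitem{CHMMW} S. Corteel, J. Haglund, O. Mandelshtam, S. Mason and L. Williams, \emph{Compact formulas for Macdonald polynomials and quasisymmetric Macdonald polynomials}, arXiv:2004.11907.

\bibitem{CMW} S. Corteel, O. Mandelshtam and L. Williams, \emph{From multiline queues to Macdonald polynomials via the exclusion process}, Amer. J. Math. 144 (2022); arXiv:1811.01024.

\bibitem{vDG} J. F. van Diejen and T. G\"orbe, \emph{Elliptic Ruijsenaars difference operators, symmetric polynomials, and Wess--Zumino--Witten fusion rings}, arXiv:2106.14919.

\bibitem{FM} P. A. Ferrari and J. B. Martin, \emph{Stationary distributions of multi-type totally asymmetric exclusion processes}, Ann. Probab. 35 (2007).

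\bibitem{FOS} M. Fukuda, Y. Ohkubo and J. Shiraishi, \emph{Non-stationary Ruijsenaars functions for $\kappa=t^{-1/N}$ and intertwining operators of Ding--Iohara--Miki algebras}, SIGMA 16 (2020).

\bibitem{GZ} A. Grekov and A. Zotov, \emph{Characteristic determinant and Manakov triple for the double elliptic integrable system}, arXiv:2010.08077.

\bibitem{HHL} J. Haglund, M. Haiman and N. Loehr, \emph{A combinatorial formula for Macdonald polynomials}, J. Amer. Math. Soc. 18 (2005).

\bibitem{HW} J. Haglund and A. T. Wilson, \emph{Macdonald polynomials and chromatic quasisymmetric functions}, arXiv:1701.05622.

\bibitem{JL} E. Y. Jin and X. Lin, \emph{Combinatorial formulas for Macdonald polynomials by superizations}, arXiv:2602.12672.

\bibitem{Ko} P. Koroteev, \emph{The Diamond of Integrability}, arXiv:2612.14966.

\bibitem{KS} P. Koroteev and S. Shakirov, \emph{The quantum DELL system}, Lett. Math. Phys. 110 (2020).

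\bibitem{LNS} E. Langmann, M. Noumi and J. Shiraishi, \emph{Construction of eigenfunctions for the elliptic Ruijsenaars difference operators}, arXiv:2012.05664.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem{MacA} I. G. Macdonald, \emph{Affine Hecke algebras and orthogonal polynomials}, Cambridge University Press, 2003.

\bibitem{Man} O. Mandelshtam, \emph{Probabilistic operators for non-attacking tableaux and a compact formula for the symmetric Macdonald polynomials}, arXiv:2401.17223.

\bibitem{Mar} J. B. Martin, \emph{Stationary distributions of the multi-type ASEP}, Electron. J. Probab. 25 (2020).

\bibitem{MMZ} A. Mironov, A. Morozov and Y. Zenkevich, \emph{Duality in elliptic Ruijsenaars system and elliptic symmetric functions}, arXiv:2103.02508.

\bibitem{NS} M. Noumi and A. Sano, \emph{An infinite family of higher-order difference operators that commute with Ruijsenaars operators of type $A$}, Lett. Math. Phys. 111 (2021); arXiv:2012.03135.

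\bibitem{Ram} A. Ram, \emph{Skew shape representations are irreducible}, Contemp. Math. 325 (2003).

\bibitem{RTV} R. Rim\'anyi, V. Tarasov and A. Varchenko, \emph{Elliptic and K-theoretic stable envelopes and Newton polytopes}, arXiv:1705.09344.

\bibitem{Ru} S. N. M. Ruijsenaars, \emph{Complete integrability of relativistic Calogero--Moser systems and elliptic function identities}, Comm. Math. Phys. 110 (1987).

\bibitem{Sm} A. Smirnov, \emph{Elliptic stable envelope for Hilbert scheme of points in the plane}, arXiv:1804.08779.

\bibitem{St} A. P. Stewart, \emph{Compression formula for nonattacking fillings of non-symmetric Macdonald polynomials}, arXiv:2610.29950.

\bibitem{Ze} A. Zelevinsky, \emph{Resolvents, dual pairs, and character formulas}, Funct. Anal. Appl. 21 (1987).

\end{thebibliography}

\end{document}
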